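\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Rey}{\mathrm{Re}\,}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\DD}{\mathbf D}
\newcommand{\Aa}{\mathbf A}
\newcommand{\ga}{\mathbf g}
\newcommand{\cP}{\mathcal P}
\newcommand{\cH}{\mathcal H}
\newcommand{\e}{\varepsilon}
\newcommand{\ps}[2]{(\!(#1,#2)\!)}

\title{A short proof of the Newtonian limit\\ for viscoelastic flows of Oldroyd type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Molinet and Talhouk proved that incompressible Oldroyd flows in $\R^N$ or $\T^N$, $N=2,3$, converge to the Navier--Stokes flow in $H^s$, $s>N/2$, when the Weissenberg number vanishes. We give a short proof of their theorem in its full form: the data are ill-prepared, the time interval may be infinite, the coupling parameter need not be small, and the admissible Weissenberg numbers depend on the data and on the limit flow only through norms. The argument consists of one energy inequality and one integration by parts in time. The unknowns are not split in frequency and no corrector is introduced.
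\end{abstract}

\section{Introduction, main result and notations}

This paper deals with the behaviour of a fluid of Oldroyd type \cite{OL}, filling $\Omega=\R^N$ or $\Omega=\T^N$, as its relaxation time goes to zero. In dimensionless form, the velocity $u$, the pressure $p$ and the elastic extra-stress $\tau$, which is a symmetric tensor, obey
\begin{equation}\label{old}
\left\{
\begin{aligned}
\Rey\bigl(u_t+u\cdot\nabla u\bigr)-(1-\omega)\Delta u+\nabla p&=f+\dv\tau,\\
\dv u&=0,\\
\e\bigl(\tau_t+u\cdot\nabla\tau+\ga(\nabla u,\tau)\bigr)+\tau&=2\omega\DD[u],\\
(u,\tau)_{|t=0}&=(u_0,\tau_0).
\end{aligned}\right.
\end{equation}
Here $\Rey>0$ is the Reynolds number, $\e>0$ the Weissenberg number and $0<\omega<1$ the coupling parameter. With $\DD[u]$ and $\Aa[u]$ the symmetric and skew-symmetric parts of $\nabla u$, the bilinear map $\ga$ is
$$
\ga(\nabla u,\tau)=\tau\Aa[u]-\Aa[u]\tau-a\bigl(\DD[u]\tau+\tau\DD[u]\bigr),\qquad -1\le a\le1 .
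$$
Since $2\dv\DD[u]=\Delta u$, the value $\e=0$ corresponds to the Navier--Stokes system
\begin{equation}\label{ns}
\Rey\bigl(v_t+v\cdot\nabla v\bigr)-\Delta v+\nabla p=f,\qquad \dv v=0,\qquad v_{|t=0}=u_0 .
\end{equation}

For fixed $\e$, regular solutions of \eqref{old} were constructed by Guillop\'e and Saut \cite{GS} in bounded domains and by Chemin and Masmoudi \cite{CM} in the present setting. The limit $\e\to0$ was justified by Molinet and Talhouk \cite{MT}. They cut $u$ and $\tau$ at a frequency depending on $\e$ and estimate the two parts with different weights. To close the low frequency estimate they derive a damped parabolic equation for $\tau-2\omega\DD[u]$ and estimate its solution in $H^{s-1}$.

Later, Bresch and Prange \cite{BP} treated weak solutions of the corotational model and of related models, by relative entropy with correctors. Yong \cite{Y} obtained a Newtonian limit for a compressible Maxwell model by an energy estimate on the error, for well-prepared data and a smoother limit flow on a finite interval. The Newtonian behaviour of \eqref{old} for large times and fixed $\e$ is studied in \cite{HNNP}. These results do not contain the Sobolev theorem of \cite{MT}, and we know of no other proof of it.

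Our proof keeps the unknowns $W=u-v$ and $Z=\tau-2\omega\DD[u]$ of \cite{MT} and rests on two observations.
\begin{itemize}
\item The plain energy estimate for $W$ and $\e^{1/2}\tau$ already dissipates $Z$ in $H^s$, uniformly for $0<\omega\le1-\delta$. Apart from the nonlinear terms, its only source is the scalar product of $Z$ with the \emph{fixed} tensor $\DD[v]$.
\item By the constitutive law, $Z$ is $-\e$ times an objective time derivative of $\tau$. So it tends to zero weakly, which is all that this source requires.
\end{itemize}
Upgrading weak convergence by means of an energy identity is a classical idea. Here it removes the frequency splitting of the unknowns, the evolution equation for $Z$ and the separate treatment of small $\omega$. We also need no $L^p$ fractional Leibniz rule, no distinction between $N=2$ and $N=3$, and no blow-up criterion below the level $H^s$.

\subsection{Function spaces and notations}

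We write $\cP$ for the Leray projector, $L^q_TH^s$ for $L^q(0,T;H^s)$ and $(\cdot,\cdot)$ for the scalar product of $L^2$. Tensors carry the Frobenius norm. The constants implicit in $\lesssim$ and $\simeq$ depend only on $N$ and $s$. We let $P_\e$ be the Fourier projector on $\{|\xi|\le\e^{-1/4}\}$ and $Q_\e=\mathrm{Id}-P_\e$. These projectors will act only on $v$.

Given $s>N/2$, put $r=\frac12(s+\frac N2)$, so that $1\le N/2<r<s$. For a number $0<\kappa\le1$, to be fixed in Section \ref{sconv}, let $\Lambda$ be the Fourier multiplier with symbol
$$
m(\xi)=|\xi|^r+\kappa|\xi|^s .
$$
We denote by $\cH$ the space $H^s$ endowed with
$$
\ps{\varphi}{\psi}=(\varphi,\psi)+(\Lambda\varphi,\Lambda\psi),\qquad \|\varphi\|^2=\ps{\varphi}{\varphi}.
$$
Uniformly in $\kappa$,
\begin{equation}\label{norm}
\|\varphi\|\simeq\|\varphi\|_{H^r}+\kappa\|\varphi\|_{H^s},\qquad
\|\varphi\|_{L^\infty}\lesssim\|\hat\varphi\|_{L^1}\lesssim\|\varphi\|,\qquad
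\|\Lambda\varphi\|_{L^2}\lesssim\|\nabla\varphi\| .
\end{equation}
The second relation uses $r>N/2$. The third follows from $m(\xi)\le|\xi|(2+m(\xi))$.

\subsection{Main result}

The following is the main theorem of \cite{MT} (Theorem 1.1 there), with an explicit error bound. When $T_0=\infty$, $[0,T_0]$ stands for $[0,\infty[$ and $C([0,T_0];H^s)$ for the bounded continuous functions.

\begin{theorem}\label{main}
Let $N=2,3$, $s>N/2$ and $0<\delta<1$. Let $u_0\in H^s(\Omega)$ be divergence free, let $\tau_0\in H^s(\Omega)$ be symmetric and let $f\in L^2_{\rm loc}(\R;H^{s-1})$. Suppose that \eqref{ns} has a solution $v\in C([0,T_0];H^s)$, where $0<T_0\le\infty$, and that
\begin{equation}\label{M}
\|v\|_{L^\infty_{T_0}H^s}+\|\nabla v\|_{L^2_{T_0}H^s}+\|\tau_0\|_{H^s}+\|\cP f\|_{L^2_{T_0}H^{s-1}}\le M<\infty .
\end{equation}
There are $\e_0,K>0$, depending only on $N,s,\Rey,\delta$ and $M$, such that for $0<\e<\e_0$ and $0<\omega\le1-\delta$ the system \eqref{old} has a unique solution with
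$$
u_\e,\tau_\e\in C([0,T_0];H^s),\qquad\nabla u_\e\in L^2(0,T_0;H^s),
$$
and this solution satisfies
\begin{equation}\label{error}
\begin{split}
\|u_\e-v\|^2_{L^\infty_{T_0}H^s}+\e\|\tau_\e\|^2_{L^\infty_{T_0}H^s}
&+\|\tau_\e-2\omega\DD[u_\e]\|^2_{L^2_{T_0}H^s}\\
&\le K\bigl(\e^{1/4}+\|Q_\e\nabla v\|_{L^2_{T_0}H^s}\bigr).
\end{split}
\end{equation}
In particular, as $\e\to0$ and uniformly in $\omega$,
$$
u_\e\to v\ \text{ and }\ \e^{1/2}\tau_\e\to0\ \text{ in }C([0,T_0];H^s),\qquad
\tau_\e-2\omega\DD[u_\e]\to0\ \text{ in }L^2(0,T_0;H^s).
$$
\end{theorem}

Two-dimensional Navier--Stokes flows are global, and the case $T_0=\infty$ gives the global existence result of \cite{MT}.

\begin{cor}
Let $N=2$ and let \eqref{M} hold with $T_0=\infty$. If $0<\omega\le1-\delta$ and $0<\e<\e_0(s,\Rey,\delta,M)$, then the solution of \eqref{old} is global.
\end{cor}

\begin{rem}
The four norms in \eqref{M} are those on which $\e_0$ depends in \cite{MT}. They are automatically finite if $T_0<\infty$, because $v$ then solves a heat equation with source $\cP f-\Rey\cP\dv(v\otimes v)\in L^2_{T_0}H^{s-1}$. No relation between $\tau_0$ and $\DD[u_0]$ is assumed, and $\omega$ may vary with $\e$. The companion results of \cite{MT} in Besov spaces, for small $\omega$, are not considered here.
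\end{rem}

From now on $C,C_1,C_2$ denote constants depending only on $N,s,\Rey,\delta$ and $M$. In particular they are independent of $\e$, $\omega$, $\kappa$ and of the time interval.

\subsection{Sketch of the proof of Theorem \ref{main}}

In terms of $W=u-v$ and $Z=\tau-2\omega\DD[u]$, the systems \eqref{old} and \eqref{ns} give
\begin{align}
\Rey\bigl(W_t+\cP(u\cdot\nabla W+W\cdot\nabla v)\bigr)-\Delta W&=\cP\dv Z,\qquad W(0)=0,\label{eqW}\\
\e\bigl(\tau_t+u\cdot\nabla\tau+\ga(\nabla u,\tau)\bigr)+Z&=0.\label{eqtau}
\end{align}
Ignore the nonlinear terms for a moment. Testing \eqref{eqW} with $2W$ and \eqref{eqtau} with
\begin{equation}\label{tau}
\tau=Z+2\omega\DD[W]+2\omega\DD[v],
\end{equation}
we find
\begin{multline*}
\frac d{dt}\Bigl(\Rey\|W\|^2+\frac\e2\|\tau\|^2\Bigr)
+\Bigl[4\|\DD[W]\|^2+2(1+\omega)\ps{Z}{\DD[W]}+\|Z\|^2\Bigr]\\
=-2\omega\ps{Z}{\DD[v]} .
\end{multline*}
The bracket is positive definite because $\omega<1$. On the right we use $Z=-\e\tau_t$ and move the time derivative onto the smooth approximation $P_\e\DD[v]$ of $\DD[v]$. This leaves a power of $\e$ and the tail $Q_\e\nabla v$.

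The parameter $\kappa$ serves only to make $\e_0$ depend on $M$ rather than on $v$ itself. The tail is not uniformly small in $H^s$ under the bound \eqref{M}, but it is in $H^r$. For this reason the estimates of \cite{MT} are run at two Sobolev levels. Our norm combines the two levels, so one pass is enough.

\section{Proof of Theorem \ref{main}}

We take $\Omega=\R^N$ until Section \ref{sper}. As in \cite{MT}, we start from the local theory for fixed $\e$ of Chemin and Masmoudi \cite{CM}, of which we need only the simplest form.

\begin{theorem}\label{local}
Let $\e>0$, $0<\omega<1$, and let $s,u_0,\tau_0,f$ be as in Theorem \ref{main}. Then \eqref{old} has a unique maximal solution
$$
u\in C([0,T^*[;H^s)\cap L^2_{\rm loc}([0,T^*[;H^{s+1}),\qquad\tau\in C([0,T^*[;H^s),
$$
and $\tau$ is symmetric. If $T^*<\infty$, then $\|u(t)\|_{H^s}+\|\tau(t)\|_{H^s}$ is unbounded on $[0,T^*[$.
\end{theorem}

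\begin{rem}
This statement carries no uniformity in $\e$. We recall the usual construction, to show where the force enters. Let $T\le1$ and let $w$ be a divergence free field in the ball of radius $R$ of $Y=L^\infty_TH^s\cap L^2_TH^{s+1}$. Solve the linear equation for $\tau$ with $w$ in place of $u$, and then $\Rey u_t-(1-\omega)\Delta u=\cP f+\cP\dv(\tau-\Rey w\otimes w)$. The transport and heat estimates give, with $c$ depending on the parameters,
\begin{align*}
\|\tau\|_{L^\infty_TH^s}&\le c\bigl(\|\tau_0\|_{H^s}+\sqrt TR\bigr)e^{c\sqrt TR},\\
\|u\|_Y&\le c\bigl(\|u_0\|_{H^s}+\|\cP f\|_{L^2_TH^{s-1}}\bigr)+c\sqrt T\bigl(\|\tau\|_{L^\infty_TH^s}+R^2\bigr).
\end{align*}
So $w\mapsto u$ preserves the ball for $R$ large and $T$ small. Since $H^1\cdot H^{s-1}\subset L^2$, the $L^2$ estimates for differences show that it is Lipschitz for the norm of $L^\infty_TL^2\cap L^2_TH^1$, with constant $O(\sqrt T)$. The lifespan is thus bounded below in terms of the norms of the data, whence the continuation criterion.
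\end{rem}

The nonlinear terms are handled by the next lemma. For the symbol $|\xi|^s$, inequality \eqref{comm} is Theorem 1.2 of Fefferman, McCormick, Robinson and Rodrigo \cite{FMRR}. We include the proof, a variant of theirs, because we need constants independent of $\kappa$.

\begin{lemma}\label{calc}
Let $\varphi,\psi\in H^s$ and let $w,z\in H^{s+1}$ be vector fields. Then
\begin{align}
\|\varphi\psi\|&\lesssim\|\varphi\|\,\|\psi\|,\label{prod}\\
\|[\Lambda,w\cdot\nabla]\varphi\|_{L^2}&\lesssim\|\nabla w\|\,\|\varphi\|,\label{comm}\\
|\ps{z\cdot\nabla w}{z}|&\lesssim\|\nabla w\|\,\|z\|\,\|\nabla z\|.\label{tri}
\end{align}
\end{lemma}

\begin{proof}
By density we may assume that all functions are in the Schwartz class. For $q\ge1$ the mean value theorem gives $\bigl||\xi+\eta|^q-|\eta|^q\bigr|\,|\eta|\le q|\xi|(|\xi|+|\eta|)^q$. Taking $q=r$ and $q=s$, we obtain the second of the inequalities
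$$
m(\xi+\eta)\lesssim m(\xi)+m(\eta),\qquad
|m(\xi+\eta)-m(\eta)|\,|\eta|\lesssim|\xi|\bigl(m(\xi)+m(\eta)\bigr),
$$
and the first is clear. Hence the Fourier transform of $\Lambda(\varphi\psi)$ is bounded pointwise by a constant times
$$
(m|\hat\varphi|)*|\hat\psi|+|\hat\varphi|*(m|\hat\psi|),
$$
and so is that of $[\Lambda,w\cdot\nabla]\varphi$, with $\psi=\nabla w$. By Young's inequality and \eqref{norm}, this function has $L^2$ norm $\lesssim\|\varphi\|\|\psi\|$. As $\|\varphi\psi\|_{L^2}\le\|\varphi\|_{L^2}\|\psi\|_{L^\infty}$, we get \eqref{prod} and \eqref{comm}.

Next, \eqref{prod} and \eqref{norm} give $|(\Lambda(z\cdot\nabla w),\Lambda z)|\lesssim\|z\|\|\nabla w\|\|\nabla z\|$. By the H\"older and Sobolev inequalities,
\begin{equation}\label{sob}
|(z\cdot\nabla w,z)|\le\|\nabla w\|_{L^N}\|z\otimes z\|_{L^{N/(N-1)}}
\lesssim\|\nabla w\|\,\|\nabla(z\otimes z)\|_{L^1}.
\end{equation}
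Since $\|\nabla(z\otimes z)\|_{L^1}\lesssim\|z\|_{L^2}\|\nabla z\|_{L^2}$, this proves \eqref{tri}.
\end{proof}

\subsection{Estimate on $W=u-v$ and $\e^{1/2}\tau$}

Let $0<\e\le1$ and $0<\omega\le1-\delta$. Let $(u,\tau)$ be the solution given by Theorem \ref{local} and let $J=[0,T_0]\cap[0,T^*[$. On $J$ we set
$$
F=2\|\nabla W\|^2+\|Z\|^2,\qquad
X(t)=\Rey\|W(t)\|^2+\frac\e2\|\tau(t)\|^2+\frac\delta4\int_0^tF .
$$

\begin{lemma}\label{energy}
The function $X$ is locally absolutely continuous on $J$, and almost everywhere
\begin{equation}\label{dX}
X'\le C\bigl(\|\nabla u\|^2+\|\nabla v\|^2\bigr)X+\e\|\tau\|^2-2\omega\ps{Z}{\DD[v]} .
\end{equation}
\end{lemma}

\begin{proof}
Take the scalar product in $\cH$ of \eqref{eqW} with $2W$ and of \eqref{eqtau} with $\tau$. Using $\dv u=\dv W=0$, the symmetry of $Z$ and \eqref{tau}, we get
\begin{align}
\Rey\frac d{dt}\|W\|^2+2\|\nabla W\|^2+2\ps{Z}{\DD[W]}&=R_1,\label{id1}\\
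\frac\e2\frac d{dt}\|\tau\|^2+\|Z\|^2+2\omega\ps{Z}{\DD[W]}&=R_2-2\omega\ps{Z}{\DD[v]},\label{id2}
\end{align}
where
\begin{align*}
R_1&=-2\Rey\bigl([\Lambda,u\cdot\nabla]W,\Lambda W\bigr)-2\Rey\ps{W\cdot\nabla v}{W},\\
R_2&=-\e\bigl([\Lambda,u\cdot\nabla]\tau,\Lambda\tau\bigr)-\e\ps{\ga(\nabla u,\tau)}{\tau}.
\end{align*}
Both computations are legitimate on every compact $[0,T]\subset J$. For the first, $W\in L^2_TH^{s+1}$ and $W_t\in L^2_TH^{s-1}$. For the second, $y=\tau$ and $y=\Lambda\tau$ lie in $C([0,T];L^2)$ and, by Lemma \ref{calc}, satisfy $h:=y_t+u\cdot\nabla y\in L^2_TL^2$. As $u\in L^2_TW^{1,\infty}$ is divergence free, Friedrichs' mollifier lemma (see \cite[Lemma II.1]{DL}) gives $\frac d{dt}\|y\|_{L^2}^2=2(h,y)$.

Since $\dv W=0$, we have $\|\nabla W\|^2=2\|\DD[W]\|^2$, hence $F\ge4\|Z\|\,\|\DD[W]\|$ and
$$
F+2(1+\omega)\ps{Z}{\DD[W]}\ge\frac{1-\omega}2F\ge\frac\delta2F .
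$$
By Lemma \ref{calc}, the bound $\|\Lambda W\|_{L^2}\lesssim\|\nabla W\|$ and Young's inequality,
\begin{align*}
|R_1|&\le C\bigl(\|\nabla u\|+\|\nabla v\|\bigr)\|W\|\,\|\nabla W\|
\le\frac\delta4F+C\bigl(\|\nabla u\|^2+\|\nabla v\|^2\bigr)X,\\
|R_2|&\le C\e\|\nabla u\|\,\|\tau\|^2\le\e\|\tau\|^2+C\|\nabla u\|^2X .
\end{align*}
Adding \eqref{id1} and \eqref{id2} now gives \eqref{dX}.
\end{proof}

\subsection{Weak estimate on $Z=\tau-2\omega\DD[u]$}

We now show that the last term of \eqref{dX} is small once integrated in time.

\begin{lemma}\label{weak}
Let $T\in J$ and suppose that $X\le1$ on $[0,T]$. Then
\begin{equation}\label{bounds}
\|u\|_{L^\infty_T\cH}+\e^{1/2}\|\tau\|_{L^\infty_T\cH}+\|\nabla u\|_{L^2_T\cH}+\|Z\|_{L^2_T\cH}+\|\tau\|_{L^2_T\cH}\le C,
\end{equation}
and for $0\le t\le T$,
\begin{equation}\label{source}
\Bigl|\int_0^t\ps{Z}{\DD[v]}\Bigr|\le C\bigl(\e^{1/4}+\|Q_\e\nabla v\|_{L^2_{T_0}\cH}\bigr).
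\end{equation}
\end{lemma}

\begin{proof}
The bounds \eqref{bounds} follow from $X\le1$ and \eqref{M}, because $u=W+v$ and $\tau=Z+2\omega\DD[u]$.

Write $\DD[v]=V+Q_\e\DD[v]$ with $V=P_\e\DD[v]$. The second piece contributes at most $\|Z\|_{L^2_T\cH}\|Q_\e\nabla v\|_{L^2_T\cH}$ to the integral. For the first piece, note that $\Rey v_t=\Delta v+\cP f-\Rey\cP(v\cdot\nabla v)$ and $\|v\cdot\nabla v\|_{H^s}\lesssim\|v\|_{H^s}\|\nabla v\|_{H^s}$, so that $\|v_t\|_{L^2_TH^{s-1}}\le C$. Each derivative costs at most $\e^{-1/4}$ on the range of $P_\e$. Therefore
$$
\|V\|_{L^\infty_T\cH}+\|\nabla V\|_{L^2_T\cH}\le C\e^{-1/4},\qquad\|V_t\|_{L^2_T\cH}\le C\e^{-1/2}.
$$
Substituting for $Z$ from \eqref{eqtau} and integrating by parts in time and space, we obtain
$$
\int_0^t\ps ZV=-\e\Bigl[\ps\tau V\Bigr]_0^t
+\e\int_0^t\Bigl(\ps\tau{V_t}+\sum_{j=1}^N\ps{u_j\tau}{\partial_jV}-\ps{\ga(\nabla u,\tau)}V\Bigr).
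$$
By \eqref{prod} and \eqref{bounds}, the absolute value of the right-hand side is at most
\begin{multline*}
C\e\|\tau\|_{L^\infty_T\cH}\|V\|_{L^\infty_T\cH}
+C\e\|\tau\|_{L^2_T\cH}\Bigl(\|V_t\|_{L^2_T\cH}+\|u\|_{L^\infty_T\cH}\|\nabla V\|_{L^2_T\cH}\\
+\|\nabla u\|_{L^2_T\cH}\|V\|_{L^\infty_T\cH}\Bigr)
\le C\bigl(\e^{1/4}+\e^{1/2}+\e^{3/4}\bigr).
\end{multline*}
Since $\e\le1$, \eqref{source} follows.
\end{proof}

\subsection{Convergence to the Navier--Stokes flow}\label{sconv}

Suppose that $X\le1$ on $[0,T]\subset J$. Integrate \eqref{dX}, using Lemma \ref{weak} and $X(0)=\frac\e2\|\tau_0\|^2\le C\e$. For $t\le T$ this gives
$$
X(t)\le C\bigl(\e^{1/4}+\|Q_\e\nabla v\|_{L^2_{T_0}\cH}\bigr)+C\int_0^t\bigl(\|\nabla u\|^2+\|\nabla v\|^2\bigr)X .
$$
By \eqref{M} and \eqref{bounds}, $\int_0^T(\|\nabla u\|^2+\|\nabla v\|^2)\le C$. Gronwall's lemma thus yields
\begin{equation}\label{final}
\sup_{[0,T]}X\le C_1\bigl(\e^{1/4}+\|Q_\e\nabla v\|_{L^2_{T_0}\cH}\bigr)
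\le C_2\bigl(\e^{1/4}+\e^{(s-r)/4}+\kappa\bigr).
\end{equation}
The last step uses \eqref{norm}, \eqref{M} and $\|Q_\e\varphi\|_{H^r}\le\e^{(s-r)/4}\|\varphi\|_{H^s}$.

We may assume that $C_2\ge1$ and $X(0)\le C_2\e$. As $C_2$ does not depend on $\kappa$, we can now choose $\kappa$ and $\e_0\in\,]0,1[$ by
$$
C_2\kappa=\frac14,\qquad C_2\bigl(\e_0^{1/4}+\e_0^{(s-r)/4}\bigr)=\frac14 .
$$
Both depend only on $N,s,\Rey,\delta$ and $M$. Let $\e<\e_0$. Then $X(0)\le1/4$, and \eqref{final} shows that $X\le1$ on $[0,T]$ implies $X\le1/2$ on $[0,T]$. By continuity, $X\le1/2$ on $J$ and \eqref{final} holds for every $T\in J$.

By \eqref{norm},
$$
\kappa\|\varphi\|_{H^s}\lesssim\|\varphi\|\lesssim\|\varphi\|_{H^s}.
$$
So $u$ and $\tau$ are bounded in $H^s$ on $J$, and Theorem \ref{local} forces $J=[0,T_0]$. Together with \eqref{bounds}, this gives the solution announced in Theorem \ref{main}. Its uniqueness is part of Theorem \ref{local}. The first inequality in \eqref{final} gives \eqref{error} with $K=C\kappa^{-2}$. Finally, $\|Q_\e\nabla v\|_{L^2_{T_0}H^s}\to0$ by dominated convergence, and the three limits follow. This proves Theorem \ref{main} on $\R^N$.

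\subsection{The periodic case}\label{sper}

On $\T^N$, integrals in $\xi$ become sums, and only \eqref{sob} needs a comment. Since $\nabla w$ has mean zero, the integral $(z\cdot\nabla w,z)=\sum_{i,j}\int z_iz_j\,\partial_jw_i$ is unchanged if we subtract from $z\otimes z$ its mean $\overline{z\otimes z}$. The Poincar\'e--Sobolev inequality
$$
\|z\otimes z-\overline{z\otimes z}\|_{L^{N/(N-1)}}\lesssim\|\nabla(z\otimes z)\|_{L^1}
$$
then leads to the same bound. The rest of the proof applies word for word, with no condition on the means of $u_0$ or $f$. \qed

\end{document}
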